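# An elementary proof of the determinantal formula for ladder representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbasch and Ciubotaru proved the determinantal formula of Tadić and Lapid–Mínguez for the graded Hecke algebra of type A. They also proved that ladder representations are •-unitary. Their proofs use the BGG resolution and Suzuki's theorems on the Arakawa–Suzuki functor. We prove both results directly from the defining relations of the algebra, in three short steps that need only linear algebra and Wedderburn's theorem. The identification of ladder representations as Arakawa–Suzuki images follows as a corollary.

## 1. Introduction

### The theorem

The graded Hecke algebra $H_n$ is the vector space $\mathbb C S_n\otimes P_n$, where $P_n=\mathbb C[x_1,\dots,x_n]$. Both factors are subalgebras. With $s_i=(i\ \,i{+}1)$, they interact by

$$x_{i+1}s_i=s_ix_i+1,\qquad x_ks_i=s_ix_k\quad(k\ne i,i+1).\tag{1}$$

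The generators used in [BC] are $t_{s_i}=-s_i$, so our trivial character of $S_n$ is their sign character.

All $H_n$-modules are finite dimensional. A module is *•-unitary* if it has a positive definite hermitian form for which all $s_i$ and $x_k$ are self-adjoint. A *parabolic subalgebra* is one generated by $P_n$ and some of the $s_i$.

Fix a coset $I$ of $\mathbb Z$ in $\mathbb R$. For $a,b\in I^r$, put $n_j=b_j-a_j+1$ and $n=\sum_j n_j$. If all $n_j\ge0$, concatenate the segments $[a_j,b_j]=(a_j,a_j+1,\dots,b_j)$ to form the word

$$u(a,b)=(a_1,\dots,b_1,\ a_2,\dots,b_2,\ \dots,\ a_r,\dots,b_r)\in I^n .$$

The *standard module* is

$$M(a,b)=H_n\otimes_{H_{n_1}\otimes\dots\otimes H_{n_r}}\mathbb C ,$$

where $S_{n_1}\times\dots\times S_{n_r}$ acts trivially on $\mathbb C$ and $x_k$ acts by the $k$-th letter of $u(a,b)$. If some $n_j<0$, put $M(a,b)=0$. For $w\in S_r$, write $wa=(a_{w(1)},\dots,a_{w(r)})$.

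**Theorem.** *Let $a_1>\dots>a_r$ and $b_1>\dots>b_r$ be elements of $I$ with $a_j\le b_j$.*

*(a) $M(a,b)$ has a unique simple quotient $L$, called the ladder representation.*

*(b) In the Grothendieck group of $H_n$-modules,*
$$[L]=\sum_{w\in S_r}\operatorname{sgn}(w)\,[M(wa,b)].$$

*(c) $L$ is •-unitary, and its restriction to every parabolic subalgebra is semisimple.*

*(d) Let $\rho=(\frac{r-1}2,\frac{r-3}2,\dots,\frac{1-r}2)$, $\mu=a-\rho$ and $\lambda=(b_1+1,\dots,b_r+1)-\rho$. The Arakawa–Suzuki functor $F_\lambda$ sends the simple $\mathfrak{gl}_r$-module of highest weight $\mu$ to $L$.*

Parts (b) and (d) are Proposition 4.3.1 of [BC], and (c) is their Proposition 4.4.2. They take $I=\frac{r-1}2+\mathbb Z$.

The vanishing condition printed in [BC] is $a_{w(j)}>b_j$. It should be $a_{w(j)}>b_j+1$, as here and in [LM], because empty segments do contribute. For example, $a=b=(1,0)$ gives $\dim M(a,b)=2$ and $\dim L=1$.

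### Previous proofs

Tadić [Ta] proved the determinantal formula for Speh representations of $p$-adic $GL_n$. Chenevier–Renard [CR] and Badulescu [Ba] simplified that case. For general ladders there are two main proofs.

- Lapid and Mínguez [LM] work with $p$-adic groups and an arbitrary cuspidal line. They use Zelevinsky's theory and the submodule structure of Jacquet modules, not only their composition factors. See the account in [Re].
- Barbasch and Ciubotaru [BC] apply the functor of [AS] to the BGG resolution. This needs exactness of the functor and Suzuki's theorems [Su] on the images of Verma modules and simple modules. Earlier formulas and resolutions of this kind for Hecke algebras appear in [Ch2, Su, OR].

The formula also follows from Kazhdan–Lusztig theory, and Brito–Chari [BrC] generalize it using quantum affine algebras. Renard's recent combinatorial construction of a resolution of $L$ [Re] takes the formula as an input.

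### What is new

The contribution is the proof. It has three steps.

1. Every element of $H_n$ is a polynomial plus a sum of commutators. Hence weights determine composition factors (§2).
2. The weight multiplicities of the right side of (b) are matrix entries in an exterior power. They are all $0$ or $1$ (§3).
3. Young's orthogonal formulas give a simple unitary quotient of $M(a,b)$ with exactly these weights (§4).

For (a)–(c) we quote only one fact, a textbook consequence of Wedderburn's theorem:

> (W) The trace functions of pairwise non-isomorphic finite-dimensional simple modules over a complex algebra are linearly independent.

We use no category $\mathcal O$, no resolution, no classification of simple modules, and no maps between standard modules. Part (d), whose statement involves $\mathfrak{gl}_r$, also uses Pieri's rule and the eigenvalues of the Casimir element. The resolution mentioned in [BC, Remark 4.3.2] is a separate statement, which we neither use nor reprove.

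Each step has antecedents. That weights determine composition factors is known [EM; Kl, Theorem 5.3.1; Ma], and we give a short direct proof. The degree filtration in that proof is standard in cocenter computations [CH]; compare also [CLLS]. Step 2 is the Lindström–Gessel–Viennot cancellation [GV] in exterior algebra form. The module in step 3 is due to Young and Cherednik [Ch1]; see also [Ra, KR]. In the $p$-adic setting its weights were computed by Kret and Lapid [KL]. We prove all three steps in full.

## 2. Weights determine composition factors

The relations (1) show that $z=x_1+\dots+x_n$ is central. By induction on the length $\ell(g)$ of $g\in S_n$, they also give

$$x_k\,g\ \in\ g\,x_{g^{-1}(k)}+\operatorname{span}\{h\in S_n:\ell(h)<\ell(g)\}.\tag{2}$$

In particular, up to terms of lower degree in the $x_k$, conjugating a polynomial by $g$ just permutes its variables.

For a module $X$ and $u\in\mathbb C^n$, let $m_u(X)$ be the dimension of the simultaneous generalized eigenspace on which each $x_k$ has eigenvalue $u_k$. We call $u$ a *weight* of $X$ if $m_u(X)>0$. Write $[H_n,H_n]$ for the linear span of all commutators.

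**Lemma 1.** *We have $H_n=P_n+[H_n,H_n]$. Consequently, an element of the Grothendieck group is determined by its multiplicities $m_u$.*

*Proof.* We use induction on $n$. The case $n=1$ is trivial, so let $n\ge2$ and put $J=P_n+[H_n,H_n]$.

The subspace $J$ is stable under multiplication by $z$. It is stable under conjugation by $S_n$, since $gyg^{-1}-y=[gy,g^{-1}]$. It contains $H_k\otimes H_{n-k}$ for $0<k<n$. This follows from the induction hypothesis, the identity $[p,q]\otimes y=[p\otimes y,\,q\otimes1]$, and the same identity with the factors exchanged.

*First, $J$ contains every $n$-cycle.* Let $g=s_{n-1}\cdots s_1$, so that $g(1)=n$. Iterating $x_{i+1}=s_ix_is_i+s_i$ gives

$$x_n-gx_1g^{-1}=\sum_{j<n}(j\ n).$$

Multiply on the left by the $(n-1)$-cycle $c=(1\ 2\ \cdots\ n{-}1)$. The term $cx_n$ lies in $H_{n-1}\otimes H_1$. The term $cgx_1g^{-1}$ is conjugate to $(g^{-1}cg)x_1$, which lies in $H_1\otimes H_{n-1}$. Hence $\sum_{j<n}c\,(j\ n)\in J$. This is a sum of $n-1$ cycles of length $n$. All $n$-cycles are conjugate, hence congruent modulo $J$, so they all lie in $J$.

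*Next, $wf\in J$ for every $w\in S_n$ and every monomial $f$.* We use induction on $d=\deg f$, so terms of degree less than $d$ already lie in $J$.

If $w$ is not an $n$-cycle, some conjugate $hwh^{-1}$ lies in $S_k\times S_{n-k}$ with $0<k<n$. Then $h(wf)h^{-1}$ lies in $H_k\otimes H_{n-k}$ up to terms of lower degree. Hence $wf\in J$.

If $w$ is an $n$-cycle and $f=f'x_k$, then (2) gives

$$wf'x_k\equiv x_kwf'\equiv wf'x_{w^{-1}(k)}\pmod J.$$

Since $w$ is transitive on the indices, any factor of $f$ can be replaced by any other variable. Thus the class of $wf$ modulo $J$ is the same for all monomials of degree $d$. Therefore $n^d\,wf\equiv wz^d\equiv0$. This proves $J=H_n$.

Finally, $\operatorname{tr}(f\mid X)=\sum_u m_u(X)f(u)$ for $f\in P_n$. So if a virtual module has all $m_u=0$, its trace vanishes on $P_n+[H_n,H_n]=H_n$. By (W), the virtual module is zero. ∎

## 3. The weights of the determinant

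Let $a,b$ be as in the theorem. Place $r$ particles on $I$, with particle $j$ at the site $a_j$. A *step from $c$* moves a particle from $c$ to $c+1$. It is *legal* if $c$ is occupied and $c+1$ is vacant.

Let $\mathcal A$ be the set of words $u\in I^n$ such that the successive steps from $u_1,\dots,u_n$ are legal and leave the particles at $b_1+1,\dots,b_r+1$. Particles cannot overtake one another, so particle $j$ ends at $b_j+1$. Moving particle $1$ all the way, then particle $2$, and so on, shows that $u^0:=u(a,b)$ lies in $\mathcal A$.

**Lemma 2.** *The sum $\sum_{w\in S_r}\operatorname{sgn}(w)\,m_u(M(wa,b))$ equals $1$ if $u\in\mathcal A$, and $0$ otherwise.*

*Proof.* A nonzero standard module $M(a',b)$ has the basis $g\otimes1$, where $g$ runs over the shortest coset representatives. These are the permutations that are increasing on each of the $r$ blocks. Order this basis by length. By (2), each $x_k$ is then triangular, with diagonal entries $u(a',b)_{g^{-1}(k)}$. Hence $m_u(M(a',b))$ is the number of ways to obtain $u$ by shuffling the segments $[a'_j,b_j]$. In particular, we may assume $u\in I^n$.

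Let $E$ be the vector space with basis $(e_c)_{c\in I}$. Let $f_c$ send $e_c$ to $e_{c+1}$ and kill the other basis vectors. Let it act on $E^{\otimes r}$ as the sum of its actions on the $r$ factors. The shuffle count says that $m_u(M(a',b))$ is the coefficient of $e_{b_1+1}\otimes\dots\otimes e_{b_r+1}$ in

$$f_{u_n}\cdots f_{u_1}(e_{a'_1}\otimes\dots\otimes e_{a'_r}).$$

This remains true if some $a'_j>b_j+1$, since both numbers are then zero.

The sum in the lemma is therefore the same coefficient in

$$f_{u_n}\cdots f_{u_1}(e_{a_1}\wedge\dots\wedge e_{a_r}),$$

where $e_{c_1}\wedge\dots\wedge e_{c_r}=\sum_w\operatorname{sgn}(w)\,e_{c_{w(1)}}\otimes\dots\otimes e_{c_{w(r)}}$.

View a wedge with $c_1>\dots>c_r$ as a configuration of particles. The operator $f_c$ performs the step from $c$ if it is legal, and gives $0$ otherwise. The indices stay decreasing, so no sign appears. The coefficient is thus $1$ for $u\in\mathcal A$ and $0$ otherwise. ∎

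*Example.* Let $a=(1,0)$ and $b=(2,1)$. The shuffles of $12$ with $01$ are $1201$, $1021$, $1012$, $0121$, and $0112$ twice. The shuffles of $012$ with $1$ are $1012$, $0121$, and $0112$ twice. The difference is $\mathcal A=\{1201,\,1021\}$.

## 4. The ladder representation

Write $s_iu$ for the word $u$ with its letters in positions $i$ and $i+1$ exchanged.

**Lemma 3.** *Let $u\in\mathcal A$.*

*(i) $u_i\ne u_{i+1}$ and $u_i\ne u_{i+2}$.*

*(ii) If $|u_{i+1}-u_i|\ge2$, then $s_iu\in\mathcal A$.*

*(iii) A sequence of exchanges as in (ii) transforms $u$ into $u^0$.*

*Proof.* (i) After a step from $c$, the site $c$ is vacant and $c+1$ is occupied. Another step from $c$ must wait for both a step from $c-1$ and a step from $c+1$.

(ii) The two steps involve disjoint pairs of sites, so they can be made in either order.

(iii) Suppose step $i$ is made by particle $j$, and step $i+1$ by a particle $j'<j$. After step $i$, particle $j$ is at $u_i+1$ and particle $j'$ is to its right. So $u_{i+1}\ge u_i+2$, and (ii) lets us exchange the two steps. Repeating this sorts the steps by particle number, which gives $u^0$. ∎

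For $\alpha\in[-1,1]$, write $\alpha'=\sqrt{1-\alpha^2}$. Let $L$ be the hermitian space with orthonormal basis $(v_u)_{u\in\mathcal A}$, and put

$$x_kv_u=u_kv_u,\qquad s_iv_u=\alpha v_u+\alpha'v_{s_iu},\quad\text{where }\alpha=\frac1{u_{i+1}-u_i}.\tag{3}$$

By Lemma 3(i), the denominator is a nonzero integer. If it is $\pm1$, then $\alpha'=0$ and the last term is omitted. Otherwise $\alpha'\neq0$, and $s_iu\in\mathcal A$ by Lemma 3(ii).

**Lemma 4.** *The formulas (3) make $L$ a simple •-unitary $H_n$-module.*

*Proof.* The operator $s_i$ is a direct sum of blocks $(\pm1)$ and $\begin{pmatrix}\alpha&\alpha'\\ \alpha'&-\alpha\end{pmatrix}$, so it is a self-adjoint involution. The $x_k$ are commuting self-adjoint operators. We have

$$(x_{i+1}s_i-s_ix_i)v_u=\alpha(u_{i+1}-u_i)v_u=v_u.$$

Generators that involve disjoint positions of the word clearly commute.

It remains to check the braid relation on $v_u$. By Lemma 3(i), the letters $(p,q,t)=(u_i,u_{i+1},u_{i+2})$ are distinct. So (3) defines $s_i$ and $s_{i+1}$ on the space whose basis is indexed by all six rearrangements of these letters. By Lemma 3(ii), the rearrangements that lie in $\mathcal A$ span an invariant subspace. It therefore suffices to compute in the six-dimensional space. Put

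$$\alpha=\frac1{q-p},\qquad\beta=\frac1{t-q},\qquad\gamma=\frac1{t-p}.$$

Expanding by (3) gives the following coefficients.

| basis vector | in $s_is_{i+1}s_i\,v_{pqt}$ | in $s_{i+1}s_is_{i+1}\,v_{pqt}$ |
|---|---|---|
| $v_{pqt}$ | $\gamma+\alpha^2(\beta-\gamma)$ | $\gamma+\beta^2(\alpha-\gamma)$ |
| $v_{qpt}$ | $\alpha'\alpha(\beta-\gamma)$ | $\alpha'\beta\gamma$ |
| $v_{ptq}$ | $\beta'\alpha\gamma$ | $\beta'\beta(\alpha-\gamma)$ |
| $v_{qtp}$ | $\alpha'\beta\gamma'$ | $\alpha'\beta\gamma'$ |
| $v_{tpq}$ | $\alpha\beta'\gamma'$ | $\alpha\beta'\gamma'$ |
| $v_{tqp}$ | $\alpha'\beta'\gamma'$ | $\alpha'\beta'\gamma'$ |

Since $\gamma^{-1}=\alpha^{-1}+\beta^{-1}$, we have $\alpha(\beta-\gamma)=\beta\gamma$ and $\beta(\alpha-\gamma)=\alpha\gamma$. So the two columns agree, and $L$ is a •-unitary module.

The $v_u$ have distinct weights, so a nonzero submodule contains one of them. By (3) and Lemma 3(iii), it contains all of them. ∎

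**Proof of (a).** If positions $i$ and $i+1$ lie in the same segment of $u^0$, then $\alpha=1$ in (3), so $s_iv_{u^0}=v_{u^0}$. Hence $1\otimes1\mapsto v_{u^0}$ defines a homomorphism $M(a,b)\to L$. It is onto because $L$ is simple.

For uniqueness, note that $u^0$ arises from only one shuffle of the segments $[a_j,b_j]$. Indeed, its first $n_1$ letters must come from the first segment, because every other segment begins with a letter smaller than $a_1$. The same argument then applies to the remaining letters.

So the generalized $u^0$-weight space of $M(a,b)$ is the line through the generator $1\otimes1$. Every proper submodule therefore lies in the sum of the other generalized weight spaces. The sum of all proper submodules is thus proper, and the simple quotient is unique. ∎

**Proof of (b).** By (3) and Lemma 2, both sides have $m_u=1$ for $u\in\mathcal A$ and $m_u=0$ otherwise. By Lemma 1, they are equal. ∎

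**Proof of (c).** Unitarity is part of Lemma 4. A parabolic subalgebra is generated by elements that are self-adjoint on $L$. So the orthogonal complement of an invariant subspace is again invariant. ∎

## 5. The Arakawa–Suzuki functor

We recall the definition from [AS], in the normalization of [BC]. Let $V=\mathbb C^r$, and let $V_\nu$ be the finite-dimensional simple $\mathfrak{gl}_r$-module of highest weight $\nu$. Number the factors of $T=V_\mu\otimes V^{\otimes n}$ by $0,\dots,n$. Let $\Omega=\sum_{p,q}E_{pq}\otimes E_{qp}$, where the $E_{pq}$ are the matrix units, and let $\Omega_{jk}$ be its action on factors $j$ and $k$.

The action of $H_n$ on $T$ is given by

$$s_i\mapsto\Omega_{i,i+1},\qquad x_k\mapsto\frac{r-1}2+\sum_{0\le j<k}\Omega_{jk}.$$

It commutes with $\mathfrak{gl}_r$. By definition, $F_\lambda(V_\mu)$ is the $\lambda$-weight space of $T/\mathfrak n^-T$, where $\mathfrak n^-$ consists of the strictly lower triangular matrices.

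**Proof of (d).** Pieri's rule says that $V_\nu\otimes V=\bigoplus_jV_{\nu+\varepsilon_j}$, summed over those $j$ for which $\nu+\varepsilon_j$ is dominant. Regard the coordinates of $\nu+\rho$ as positions of particles. The summands then correspond exactly to the legal steps.

The Casimir element $\sum_{p,q}E_{pq}E_{qp}$ acts on $V_\nu$ by $|\nu+\rho|^2-|\rho|^2$, and on $V$ by $r$. On the summand given by the step from $c=(\nu+\rho)_j$, the operator $\Omega$ therefore acts by

$$\tfrac12\left(|\nu+\rho+\varepsilon_j|^2-|\nu+\rho|^2-r\right)=c-\tfrac{r-1}2 .$$

Iterating, $T$ is a direct sum of simple $\mathfrak{gl}_r$-modules, one for each word $u$ of $n$ legal steps starting at $\mu+\rho=a$. On the summand indexed by $u$, the operator $x_k$ is the scalar $u_k$.

The space $V_\nu/\mathfrak n^-V_\nu$ is a line of weight $\nu$. So $F_\lambda(V_\mu)$ is a direct sum of lines, one of $P_n$-weight $u$ for each $u\in\mathcal A$. Lemma 1 gives $[F_\lambda(V_\mu)]=[L]$. Since $L$ is simple, $F_\lambda(V_\mu)\cong L$. ∎

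## 6. Complement: the converse of (c)

The introduction of [BC] also identifies the •-unitary dual with the ladder representations. The theorem does not depend on this, but we include the converse of (c) for completeness. The argument follows Okounkov and Vershik [OV].

**Proposition.** *Every simple •-unitary $H_n$-module $X$ with weights in $I^n$ is a ladder representation.*

*Proof.* Let $v\in X$ be a unit eigenvector of weight $u$. Applying (1) to $v$ and pairing with $v$ gives $(u_{i+1}-u_i)\langle s_iv,v\rangle=1$. So $u_i\ne u_{i+1}$. With $\alpha$ as in (3), the vector $s_iv-\alpha v$ has weight $s_iu$ and squared norm $1-\alpha^2$. Hence:

- (A) If $|u_{i+1}-u_i|\ge2$, then $s_iu$ is a weight.
- (B) If $u_{i+1}-u_i=\pm1$, then $s_iv=\pm v$.

By (B) and the braid relation, no weight has consecutive letters $c,\,c\pm1,\,c$.

We claim that in every weight, both $c-1$ and $c+1$ occur between any two occurrences of a letter $c$. Take a counterexample in which the two equal letters are as close as possible. By minimality there is no $c$ between them. Again by minimality, neither $c-1$ nor $c+1$ occurs twice between them. So at most one letter between them is $c\pm1$. Using (A), slide the two letters $c$ towards each other. This gives a weight containing $c,c$ or $c,c\pm1,c$, a contradiction.

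Now let $u$ be the lexicographically largest weight. By (A), $u_{i+1}\le u_i+1$ for all $i$. Cut $u$ into maximal segments $[a_1,b_1],\dots,[a_r,b_r]$, so that $a_{j+1}\le b_j$.

If $a_{j+1}\ge a_j$, the letter $a_{j+1}$ occurs in segments $j$ and $j+1$ with no $a_{j+1}-1$ in between. If $b_{j+1}\ge b_j$, the letter $b_j$ occurs in both with no $b_j+1$ in between. Both contradict the claim, so $a$ and $b$ are strictly decreasing. By (B), $X$ is a quotient of $M(a,b)$, and part (a) applies. ∎

## References

[AS] T. Arakawa, T. Suzuki, *Duality between $\mathfrak{sl}_n(\mathbb C)$ and the degenerate affine Hecke algebra*, J. Algebra 209 (1998).

[Ba] A. I. Badulescu, *On $p$-adic Speh representations*, Bull. Soc. Math. France 142 (2014).

[BC] D. Barbasch, D. Ciubotaru, *Ladder representations of $GL(n,\mathbb Q_p)$*, arXiv:1409.1367.

[BrC] M. Brito, V. Chari, *Alternating snake modules and a determinantal formula*, arXiv:2412.03750.

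[Ch1] I. Cherednik, *Special bases of irreducible representations of a degenerate affine Hecke algebra*, Funct. Anal. Appl. 20 (1986).

[Ch2] I. Cherednik, *An analogue of the character formula for Hecke algebras*, Funct. Anal. Appl. 21 (1987).

[CH] D. Ciubotaru, X. He, *The cocenter of graded affine Hecke algebra and the density theorem*, arXiv:1208.0914.

[CLLS] S. Cautis, A. Lauda, A. Licata, J. Sussan, *W-algebras from Heisenberg categories*, arXiv:1501.00589.

[CR] G. Chenevier, D. Renard, *Characters of Speh representations and Lewis Caroll identity*, Represent. Theory 12 (2008).

[EM] S. Evens, I. Mirković, *Fourier transform and the Iwahori–Matsumoto involution*, Duke Math. J. 86 (1997).

[GV] I. Gessel, G. Viennot, *Binomial determinants, paths, and hook length formulae*, Adv. Math. 58 (1985).

[Kl] A. Kleshchev, *Linear and Projective Representations of Symmetric Groups*, Cambridge University Press, 2005.

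[KL] A. Kret, E. Lapid, *Jacquet modules of ladder representations*, C. R. Math. Acad. Sci. Paris 350 (2012).

[KR] A. Kleshchev, A. Ram, *Homogeneous representations of Khovanov–Lauda algebras*, arXiv:0809.0557.

[LM] E. Lapid, A. Mínguez, *On a determinantal formula of Tadić*, Amer. J. Math. 136 (2014).

[Ma] M. J. Mackie, *Weights and characters for affine Hecke algebras*, arXiv:2607.10010.

[OR] R. Orellana, A. Ram, *Affine braids, Markov traces and the category $\mathcal O$*, arXiv:math/0401317.

[OV] A. Okounkov, A. Vershik, *A new approach to representation theory of symmetric groups*, Selecta Math. 2 (1996).

[Ra] A. Ram, *Calibrated representations of affine Hecke algebras*, arXiv:math/0401323.

[Re] D. Renard, *Resolution of ladder representations*, arXiv:2611.21150.

[Su] T. Suzuki, *Rogawski's conjecture on the Jantzen filtration for the degenerate affine Hecke algebra of type A*, Represent. Theory 2 (1998).

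[Ta] M. Tadić, *On characters of irreducible unitary representations of general linear groups*, Abh. Math. Sem. Univ. Hamburg 65 (1995).
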